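\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathscr{A}_b}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Necessary conditions for the stability of confined damped waves]
{A short proof of the necessary conditions for uniform stability
of damped waves in a confining potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prouff proved that if damped waves in a strictly sub-quartic confining
potential decay at a uniform exponential rate, then the damping satisfies the
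Uniform Geometric Control Condition and the Turning Point Condition. We obtain
this theorem directly, by applying one elementary inequality to two explicit
test functions. The argument gives explicit constants. An appendix extends the
result to potentials of quartic growth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

Let $d\ge1$ and let $b\in L^\infty(\R^d)$ be non-negative. This note concerns
the damped wave equation
\begin{equation}\label{eq:wave}
\partial_t^2u+Pu+b(x)\partial_tu=0,\qquad P=V(x)-\tfrac12\Delta,
\qquad x\in\R^d,\ t>0,
\end{equation}
with a potential such that
\begin{equation}\label{eq:V}
V\in L^\infty_{\mathrm{loc}}(\R^d),\qquad V\ge0,\qquad
V(x)\to+\infty\ \text{ as }x\to\infty .
\end{equation}
We write $\norm{\cdot}$ for $L^2$ norms. On its maximal domain, which contains
$C_c^\infty(\R^d)$, the operator $P$ is self-adjoint and positive definite. The
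pair $(u,\partial_tu)$ evolves in the energy space $\HH=\dom P^{1/2}\oplus L^2$,
with $\norm{(u,v)}_\HH^2=\norm{P^{1/2}u}^2+\norm{v}^2$, under the strongly
continuous semigroup generated by
\[
\A(u,v)=(v,-Pu-bv),\qquad \dom\A=\dom P\oplus\dom P^{1/2}.
\]
One calls \eqref{eq:wave} \emph{uniformly stable} when, for some $C,\tau>0$,
\begin{equation}\label{eq:stable}
\norm{e^{t\A}}_{\HH\to\HH}\le Ce^{-t/\tau},\qquad\forall t\ge0 .
\end{equation}

On a compact manifold and for continuous $b$, uniform stability is governed by
the Geometric Control Condition, by the work of Ralston \cite{Ral69}, Rauch and
Taylor \cite{RT74}, and Bardos, Lebeau and Rauch \cite{BLR92}. Burq and
G\'erard \cite{BG20} extended this condition to $L^\infty$ dampings and showed
that it remains necessary. In $\R^d$, Burq and Joly \cite{BJ16} proved that a
uniform version is sufficient for the Klein--Gordon equation when $b$ is
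uniformly continuous. Prouff \cite{Pro25} found that a confining potential
creates a second obstruction, located at the turning points of the classical
motion. Our purpose is to simplify the proof of his theorem.

\subsection{Main results}

Let $\fint$ denote an average, and let
$\kappa_r=|B_r(0)|^{-1}\mathbf 1_{B_r(0)}$. Whenever \eqref{eq:stable} holds,
we fix $\beta>0$ such that $b\le\beta$ almost everywhere, and we set
\begin{equation}\label{eq:constants}
M=C\tau,\qquad c=\frac1{8M^2\beta}.
\end{equation}
The first statement requires no control on the growth of $V$.

\begin{proposition}[A priori necessary condition]\label{prop:UGCC}
Suppose that \eqref{eq:V} and \eqref{eq:stable} hold. Then there is $T>0$ such
that
\begin{equation}\label{eq:UGCC}\tag{UGCC}
\fint_{-T}^T(b*\kappa_r)(x_0+t\nu)\,dt\ge c,
\qquad\forall x_0\in\R^d,\ \forall\nu\in S^{d-1},\ \forall r>0 .
\end{equation}
\end{proposition}

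\begin{assumption}[Strictly sub-quartic growth]\label{assum}
$V\in C^1(\R^d)$ and $\nabla V(x)=o(V(x)^{3/4})$ as $x\to\infty$.
\end{assumption}

\begin{theorem}[Prouff]\label{thm:main}
Let $V$ satisfy \eqref{eq:V} and Assumption~\ref{assum}, and let
$b\in L^\infty(\R^d)$ be non-negative. If \eqref{eq:wave} is uniformly stable,
then \eqref{eq:UGCC} holds for some $T>0$, and there is $R>0$ such that
\begin{equation}\label{eq:TPC}\tag{TPC}
\liminf_{x\to\infty}\fint_{B_{R/V(x)^{1/4}}(x)}b(y)\,dy>0 .
\end{equation}
\end{theorem}

These are Proposition~1.2 and Theorem~1.7 of \cite{Pro25} (we follow the
numbering of the arXiv version), except that the theorem is stated there for
$V\in C^2$. Our proof also shows that the lower limit in \eqref{eq:TPC} is at
least $c$, and that one may take $T=C_0M$ and $R=C_d\sqrt M$, where $C_0$ is
absolute and $C_d$ depends only on $d$.

\subsection{Strategy of proof and plan of the paper}

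The only earlier proof that we know is the one in \cite{Pro25}, which proceeds
by contraposition. Instability is first characterized by the existence of
asymptotically undamped $o(\lambda)$-quasimodes, using the Gearhart--Pr\"uss
theorem and a resolvent comparison from \cite{AL14}. Such quasimodes are then
built along longer and longer segments, or in balls with $R\to\infty$, so that
several parameters must be adjusted to one another and to $V$. Two observations
make this work unnecessary.

\begin{enumerate}
\item \emph{A fixed accuracy is enough.} By the fundamental theorem of
calculus, every quasimode of accuracy $\lambda/(2M)$ is damped. We can therefore
choose $T$ and $R$ at the outset. With $R$ fixed, no quantitative estimate of
the oscillation of $V$ \cite[Lemma~4.1]{Pro25} and no diagonal extraction are
needed.

\item \emph{The transverse profile of a beam is arbitrary.} If the envelope is
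frozen while the frequency tends to infinity, only the derivative along the
beam contributes to the error. The transverse profile can then be used as a
test function, which bounds the average of $b$ on almost every segment. The
radius $r$ in \eqref{eq:UGCC} appears only in a final convolution. This replaces
the anisotropic wave packets, the comparison of $b*\kappa_r$ with integrals over
cylinders, and the reduction to small $r$ \cite[Section~3.1 and
Lemma~B.1]{Pro25}.
\end{enumerate}

Several ingredients are borrowed. Modulated envelopes, bumps of width
$R/V^{1/4}$ at turning points, and the use of the fourth root of the potential
all come from \cite{Pro25}. Lemma~\ref{lem:key} is the easy direction of the
Gearhart--Pr\"uss theorem, put in the form of a Hautus test; see
\cite{BZ04,Mil05} for such tests. For operators with constant coefficients,
absorbing a small fixed error is a known route to necessary conditions, used by
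Green, Jaye and Mitkovski \cite{GJM22}, Inami and Suzuki \cite{IS22}, and Green
and Kleinhenz \cite{GK26}. In particular, \cite[Section~3]{IS22} modulates a
fixed function to high frequency in order to bound the damping of a fractional
equation from below almost everywhere. Observation~(2) is a directional analogue
of that idea.

Section~\ref{sec:resolvent} contains the basic inequality.
Proposition~\ref{prop:UGCC} is proved in Section~\ref{sec:UGCC} and
Theorem~\ref{thm:main} in Section~\ref{sec:TPC}. These three sections use none
of the results just cited. Appendix~\ref{app} treats quartic growth and plays no
part in the proof of the theorem.

\section{A resolvent estimate}\label{sec:resolvent}

\begin{lemma}[Quasimodes are damped]\label{lem:key}
Suppose that \eqref{eq:V} and \eqref{eq:stable} hold. For all $\lambda>0$ and
all non-zero $u\in C_c^\infty(\R^d)$,
\[
\frac{\norm{(P-\lambda^2)u}}{\lambda\norm u}\le\frac1{2M}
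\qquad\Longrightarrow\qquad
\int_{\R^d}b|u|^2\,dx\ge2c\norm u^2 .
\]
\end{lemma}

\begin{proof}
The vector $U=(u,i\lambda u)\in\dom\A$ satisfies
$(i\lambda-\A)U=\bigl(0,(P-\lambda^2+i\lambda b)u\bigr)$. Integrating the
derivative of $e^{-i\lambda t}e^{t\A}U$ and using \eqref{eq:stable}, we get
$U=\int_0^\infty e^{-i\lambda t}e^{t\A}(i\lambda-\A)U\,dt$. Hence
\[
\lambda\norm u\le\norm U_\HH\le M\norm{(P-\lambda^2+i\lambda b)u}
\le\tfrac12\lambda\norm u+M\lambda\norm{bu}.
\]
Thus $\norm u^2\le4M^2\norm{bu}^2\le4M^2\beta\int b|u|^2$.
\end{proof}

\section{A priori necessary condition: Proof of
Proposition~\ref{prop:UGCC}}\label{sec:UGCC}

Fix $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\norm\chi=1$, and put
$T=3M\norm{\chi'}$. Given $\nu\in S^{d-1}$, define, for a bounded non-negative
Borel representative of $b$,
\[
b_\nu(x)=\fint_{-T}^Tb(x+t\nu)\,dt .
\]
Take any $s\in\R$ and any non-zero $g\in C_c^\infty(\nu^\perp)$ (if $d=1$, then
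$\nu^\perp$ is a point of mass one). Set
\[
f(y+t\nu)=g(y)\,\chi\Bigl(\frac{t-s}T\Bigr)\quad(y\in\nu^\perp,\ t\in\R),
\qquad u_\lambda(x)=e^{i\sqrt2\lambda\,\nu\cdot x}f(x).
\]
Then $(P-\lambda^2)u_\lambda
=e^{i\sqrt2\lambda\,\nu\cdot x}\bigl(Pf-i\sqrt2\lambda\,\nu\cdot\nabla f\bigr)$.
Since $Pf\in L^2$ does not depend on $\lambda$,
\[
\lim_{\lambda\to+\infty}
\frac{\norm{(P-\lambda^2)u_\lambda}}{\lambda\norm{u_\lambda}}
=\frac{\sqrt2\,\norm{\nu\cdot\nabla f}}{\norm f}
=\frac{\sqrt2\,\norm{\chi'}}T=\frac{\sqrt2}{3M}<\frac1{2M}.
\]
So Lemma~\ref{lem:key} applies for large $\lambda$. As $|u_\lambda|=|f|$, it
gives
\[
2cT\int_{\nu^\perp}|g(y)|^2\,dy=2c\norm f^2\le\int_{\R^d}b|f|^2\,dx
\le2T\int_{\nu^\perp}b_\nu(y+s\nu)\,|g(y)|^2\,dy .
\]
Because $g$ is arbitrary, $b_\nu(y+s\nu)\ge c$ for almost every
$y\in\nu^\perp$. This holds for each $s$, so $b_\nu\ge c$ almost everywhere in
$\R^d$ by Fubini's theorem. Consequently, for \emph{every} $x_0\in\R^d$ and
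$r>0$,
\[
\fint_{-T}^T(b*\kappa_r)(x_0+t\nu)\,dt=(b_\nu*\kappa_r)(x_0)\ge c .
\]
Neither $T$ nor $c$ depends on $\nu$, so this is \eqref{eq:UGCC}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:TPC}

Only \eqref{eq:TPC} remains to be proved. Fix $k\in C_c^\infty(B_1(0))$ with
$0\le k\le1$ and $\norm k^2=\frac12|B_1(0)|$, and define $R>0$ by
$R^2=2M\norm{\Delta k}/\norm k$. For $|x|$ large, set
\[
\lambda=V(x)^{1/2},\qquad r=\frac R{\sqrt\lambda},\qquad
u(y)=k\Bigl(\frac{y-x}r\Bigr).
\]
As $x\to\infty$ we have $\lambda\to+\infty$ and $r\to0$.
Assumption~\ref{assum} says that $\nabla(V^{1/4})$ tends to zero at infinity. By
the mean value inequality, uniformly in $y\in B_r(x)$,
\[
V(y)^{1/4}=\sqrt\lambda+o(r)=\sqrt\lambda\,\bigl(1+o(\lambda^{-1})\bigr),
\qquad\text{hence}\qquad V(y)=\lambda^2+o(\lambda).
\]
It follows that
\[
\frac{\norm{(P-\lambda^2)u}}{\lambda\norm u}
\le\frac{\norm{\Delta k}}{2\lambda r^2\norm k}
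+\frac1\lambda\sup_{B_r(x)}|V-\lambda^2|
=\frac1{4M}+o(1).
\]
For $|x|$ large enough, Lemma~\ref{lem:key} therefore yields
\[
\int_{B_r(x)}b\,dy\ge\int_{\R^d}b|u|^2\,dy\ge2c\norm u^2=c\,|B_r(x)| .
\]
Since $r=R/V(x)^{1/4}$, the theorem is proved. \qed

\appendix

\section{Potentials of quartic growth}\label{app}

Assumption~\ref{assum} excludes $V(x)=|x|^4$. Lemma~\ref{lem:key} covers this
case too, if one gives up the explicit profile $k$ and the explicit constants.
We use the following consequence of the Faris--Lavine theorem (\cite{FL74}; see
also \cite[Section~X.5]{RS75}): \emph{if $q:\R^d\to\R$ is continuous and
$q(y)\ge-K(1+|y|^2)$ for some $K$, then $-\frac12\Delta+q$ is essentially
self-adjoint on $C_c^\infty(\R^d)$.} Passing to a limit operator along points
that escape to infinity is a standard device; see \cite[Section~2.4]{Wan26} for
a recent use in observability.

\begin{proposition}
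Let $V\in C^1(\R^d)$ satisfy \eqref{eq:V}, and suppose that
$|\nabla V|\le LV^{3/4}$ outside a compact set, for some $L>0$. If
\eqref{eq:wave} is uniformly stable, then \eqref{eq:UGCC} and \eqref{eq:TPC}
hold for some $T,R>0$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:UGCC} gives \eqref{eq:UGCC}. If \eqref{eq:TPC} fails for
every $R$, there are points $x_n\to\infty$ such that, with
$\mu_n=V(x_n)^{1/4}$,
\begin{equation}\label{eq:small}
\int_{B_n(0)}b(x_n+y/\mu_n)\,dy\le\frac1n .
\end{equation}
Let $q_n(y)=\mu_n^{-2}\bigl(V(x_n+y/\mu_n)-\mu_n^4\bigr)$, so that $q_n(0)=0$.
The gradient of $V^{1/4}$ is bounded near infinity. Thus, locally uniformly in
$y$, we have $V(x_n+y/\mu_n)^{1/4}=\mu_n+O(\mu_n^{-1})$ and
\[
|\nabla q_n(y)|=\mu_n^{-3}|\nabla V(x_n+y/\mu_n)|\le L+o(1).
\]
By the Arzel\`a--Ascoli theorem, a subsequence of $(q_n)$ converges locally
uniformly to a continuous function $q$ with $|q(y)|\le L|y|$.

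The closure of $-\frac12\Delta+q$ on $C_c^\infty(\R^d)$ is self-adjoint, so its
spectrum contains a real number $E$. By Weyl's criterion, and because
$C_c^\infty(\R^d)$ is a core, there is $k\in C_c^\infty(\R^d)$ with $\norm k=1$
and $\norm{(-\frac12\Delta+q-E)k}<1/(2M)$. For large $n$, set
$u_n(x)=k(\mu_n(x-x_n))$ and $\lambda_n=(\mu_n^4+E\mu_n^2)^{1/2}$. Along the
subsequence,
\[
\frac{\norm{(P-\lambda_n^2)u_n}}{\lambda_n\norm{u_n}}
=\frac{\mu_n^2}{\lambda_n}\,\norm{(-\tfrac12\Delta+q_n-E)k}
\longrightarrow\norm{(-\tfrac12\Delta+q-E)k}<\frac1{2M}.
\]
Lemma~\ref{lem:key} now gives $\int b(x_n+y/\mu_n)|k(y)|^2\,dy\ge2c$ for
arbitrarily large $n$. This contradicts \eqref{eq:small}, since $k$ is bounded
and compactly supported.
\end{proof}

\end{document}
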